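# ALGEBRAIC COHOMOLOGY IN FAMILIES: A NON-LINEAR SEMIREGULARITY THEOREM

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $E$ be a coherent sheaf on a fibre of a smooth projective family, and suppose that its Chern character remains of Hodge type. The semiregularity theorem places every obstruction to deforming $E$ in a certain linear subspace of $\mathrm{Ext}^2(E,E)$. This paper shows that obstructions along arcs lie in a cone inside that subspace, cut out by the traces of all their powers. This gives a criterion for algebraic classes to remain algebraic which applies to sheaves that are not semiregular, and a lower bound for the dimension of moduli spaces of sheaves.

*2020 Mathematics Subject Classification.* Primary: 14C30, 14D15. Secondary: 14C25, 14D20.

## 1. Introduction

Let $\mathcal X\to S$ be a smooth projective morphism of complex varieties, with $S$ smooth and connected, and let $X$ be the fibre over a point $0$. The variational Hodge conjecture asserts that an algebraic class on $X$ which remains of Hodge type over $S$ also remains algebraic.

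Balaji, King and Newstead [BKN] described the algebraic cohomology of the moduli space $\mathcal N_C$ of stable rank 2 bundles with fixed odd determinant on a curve $C$. In doing so they reduced the Hodge conjecture for $\mathcal N_C$ to that for the Jacobian $J_C$. Any Hodge class on an abelian variety deforms, as a Hodge class, to a CM fibre [De], and there it is now known to be algebraic ([OA], see [Mi]). What is left of the problem is therefore variational.

The main general tool for this is the semiregularity theorem of Bloch [Bl] and Buchweitz and Flenner [BF], which underlies Markman's work on Weil classes [Ma]. In this paper we weaken its hypothesis.

Let $E$ be a coherent sheaf on $X$, with Atiyah class $\mathrm{at}\in\mathrm{Ext}^1(E,E\otimes\Omega^1_X)$. For $j\ge1$ and $k\ge0$, define a homogeneous polynomial map of degree $j$ by
$$
\tau_{j,k}:\mathrm{Ext}^2(E,E)\to H^{2j+k}(X,\Omega_X^k),\qquad \tau_{j,k}(o)=\mathrm{tr}(o^j\,\mathrm{at}^k).
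\tag{1.1}
$$
For a set $P$ of positive integers, put
$$
\begin{aligned}
K_P(E)&=\{o:\ \tau_{1,k}(o)=0\text{ whenever }1+k\in P\},\\
N_P(E)&=\{o:\ \tau_{j,k}(o)=0\text{ whenever }j+k\in P\}.
\end{aligned}
$$
We omit $P$ when it consists of all positive integers. The sheaf is *$P$-semiregular* if the vector space $K_P(E)$ is zero. We call $N_P(E)\subseteq K_P(E)$ the *null cone*.

Say that $E$ *extends* if it is the restriction of a flat family of coherent sheaves over an étale neighbourhood of $0\in S$. Our standing hypothesis is:

**(H)** For every $p\in P$, the flat transport of $\mathrm{ch}_p(E)$ has type $(p,p)$ on all fibres near $X$.

**Theorem 1.** *If (H) holds and $N_P(E)=0$, then $E$ extends. In particular, the transport of $\mathrm{ch}(E)$ along any path in $S$ is algebraic.*

Since the equations of the null cone are not linear, a symmetry can rule out obstructions even when the cone is non-zero.

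**Theorem 2.** *Assume (H). The conclusion of Theorem 1 also holds in each of the following cases.*

*(a) A finite abelian group $\Gamma$ acts on $\mathcal X\to S$, fixing $0$, the sheaf $E$ is $\Gamma$-equivariant, and $N_P(E)$ contains no eigenvector of $\Gamma$.*

*(b) The family, the point $0$ and the sheaf $E$ are defined over $\mathbb R$, and $N_P(E)$ has no non-zero real point.*

In (a) the group may act non-trivially on $S$. The sheaf then also extends in the directions which destroy the symmetry.

**Theorem 3.** *For any coherent sheaf $E$ on a smooth projective variety, every component of the base of its semiuniversal deformation has dimension at least*
$$
\dim\mathrm{Ext}^1(E,E)-\dim N(E).
$$

With $K$ in place of $N$, Theorems 1 and 3 are due to Buchweitz and Flenner; see also [Pr]. The two spaces can be very different. In §6 we give bundles with $N(E)=0$ and $K(E)$ of arbitrarily large dimension.

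One of the non-linear equations was already known in a special case. On a Calabi–Yau fourfold, the vanishing of $\tau_{2,0}$ is the isotropy of obstructions on which the virtual cycles of Oh and Thomas [OT] rest. Bae, Kool and Park [BKP] obtain the variational Hodge conjecture on such a fourfold when a reduced virtual cycle is non-zero. Our argument works in any dimension, with any canonical class, and needs no compact moduli space. It is a Chern–Weil calculation for Quillen's superconnections [Qu], and is close in spirit to the treatment of the linear equations in [BLM].

These results fall short of the Hodge conjecture for $J_C$ and $\mathcal N_C$. We do not know how to construct sheaves on CM abelian varieties that satisfy the criteria and carry the required classes, and we claim no new case of that conjecture.

In §2 we collect the Hodge theory needed over a formal base. The non-linear equations are derived in §3. Theorems 1 and 2 are proved in §4, and Theorem 3 in §5. Special cases are discussed in §6.

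## 2. Forms over a formal base.

Write $\Lambda=\widehat{\mathcal O}_{S,0}=\mathbb C[[t_1,\dots,t_d]]$. Choose a smooth retraction onto $X$ of a neighbourhood of $X$ in $\mathcal X$. It identifies each nearby fibre with the manifold $X$, carrying a complex structure which depends smoothly on $t$.

Let $\mathcal A_X$ be the sheaf of smooth complex forms on $X$. The projections onto forms of type $(p,q)$ depend smoothly on $t$. Expand them as Taylor series in $t,\bar t$ and set $\bar t=0$. This gives a multiplicative bigrading of $\mathcal A_X[[t]]$, for which $d=\partial+\bar\partial$. Here $d$ acts coefficientwise. The same expansion takes holomorphic functions on $\mathcal X$ to $\bar\partial$-closed sections of $\mathcal A_X^0[[t]]$.

By a *formal base* we mean a ring $R=\mathbb C[[s_1,\dots,s_e]]$, with maximal ideal $\mathfrak m$, together with a local homomorphism $\Lambda\to R$. Substitution gives a bigrading of $\mathcal A_R=\mathcal A_X[[s]]$, which reduces to the usual one modulo $\mathfrak m$. Write $A_R$ and $A_X$ for the global sections, and $F^p$ for the forms of holomorphic degree at least $p$. Each $F^pA_R$ is a differential ideal, and is a direct summand of $A_R$ as an $R$-module.

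Recall that $d$ is strict on $A_X$: an exact form in $F^p$ is the differential of a form in $F^p$. This is the degeneration of the Hodge spectral sequence.

**Lemma 2.1.** *(i) If the class of a closed form $\gamma\in A_X$ has type $(p,p)$ on every nearby fibre, then $\gamma\in F^pA_R+dA_R$.*

*(ii) Let $R=\mathbb C[[u]]$ and $\omega\in A_R$. If $u^m\omega\in F^pA_R+dA_R$, then $\omega(0)\in F^pA_X+dA_X$.*

*Proof.* (i) Choose Kähler metrics on the fibres, varying smoothly with $t$. The harmonic spaces have constant dimension, so the harmonic projections and Green operators also vary smoothly. Hence $\gamma=\gamma_t+d\eta_t$, with both terms smooth in $t$ and with $\gamma_t$ harmonic. By hypothesis $\gamma_t$ has type $(p,p)$. Now take Taylor series.

(ii) We have $u^m\omega\equiv u^l d\eta$ modulo $F^p$, initially with $l=0$. Suppose that $l<m$. As $A_R/F^p$ has no $u$-torsion, $d\eta(0)$ lies in $F^pA_X$. By strictness, $\eta(0)=\beta+\gamma$ with $\beta\in F^pA_X$ and $\gamma$ closed.

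Lift $\beta$ to $\tilde\beta\in F^pA_R$. Then $\eta-\tilde\beta-\gamma$ is divisible by $u$, and its differential is congruent to $d\eta$ modulo $F^p$. So we may increase $l$ by one. When $l=m$, divide by $u^m$ and put $u=0$. ∎

## 3. The equations of an obstruction.

Choose a finite locally free resolution $(E^\bullet,v)$ of $E$. On each term choose a connection $\nabla=\nabla'+\bar\partial$ compatible with the holomorphic structure. We grade forms with values in $E^\bullet$ or $\mathcal End\,E^\bullet$ by total degree, and use the Koszul sign rule.

The operator $D=\bar\partial+v$ has square zero. The algebra
$$
L=A^{0,\bullet}_X(\mathcal End\,E^\bullet),\qquad \delta=[D,-],
$$
has cohomology $\mathrm{Ext}^\bullet(E,E)$. Up to signs, $\alpha=[D,\nabla']$ represents the Atiyah class and the supertrace induces the trace in (1.1).

For a formal base $R$, let $B_R=A_X(\mathcal End\,E^\bullet)[[s]]$, with the holomorphic degree and the filtration of §2. For $a\in\mathfrak mB_R^1$, put
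$$
\mathbb A=\nabla+v+a,\qquad \Theta=\mathbb A^2\in B_R^2.
$$
Locally $\mathbb A$ is $d$ plus a matrix of forms, so it preserves the filtration. Let $\Phi(a)$ be the image of $\Theta$ in $B_R/F^1$. This quotient reduces to $L$ modulo $\mathfrak m$, and $\Phi(a)$ reduces to $D^2=0$.

**Proposition 3.1.** *Assume (H), and let $R=\mathbb C[[u]]$. Suppose that $\Phi(a)$ is divisible by $u^m$, where $m\geq1$, and let $o\in L^2$ be the value of $u^{-m}\Phi(a)$ at $u=0$. Then $o$ is a cocycle and its class lies in $N_P(E)$.*

*Proof.* Reduce the Bianchi identity $[\mathbb A,\Theta]=0$ modulo $F^1$, divide by $u^m$ and put $u=0$. This gives $\delta o=0$.

Fix $j\ge1$ and $k\ge0$ with $p=j+k\in P$. Only components of degree zero in $E^\bullet$ contribute to a supertrace, so $\mathrm{str}\,\Theta^p$ is a $2p$-form. The transgression formula
$$
\mathrm{str}\,\Theta^p-\mathrm{str}\,(\nabla^2)^p
=d\int_0^1p\ \mathrm{str}\Big((v+a)\big(\nabla+\lambda(v+a)\big)^{2p-2}\Big)\,d\lambda
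$$
shows that it is cohomologous in $A_R$ to a form on $X$ which represents a multiple of $\mathrm{ch}_p(E)$. Since $p\ge k+1$, Lemma 2.1(i) gives
$$
\mathrm{str}\,\Theta^p\in F^{k+1}A_R+dA_R.
\tag{3.1}
$$

Write $\Theta=\Theta_0+\Theta_+$, where $\Theta_0$ has holomorphic degree zero and $\Theta_+\in F^1$. Then
$$
\Theta_0\equiv u^mo\pmod{u^{m+1}},\qquad \Theta_+(0)\equiv\alpha\pmod{F^2}.
$$
Expand $\Theta^p$ as a sum of words in $\Theta_0$ and $\Theta_+$. A word with more than $k$ letters $\Theta_+$ lies in $F^{k+1}$. A word with fewer than $k$ such letters has more than $j$ letters $\Theta_0$, and is divisible by $u^{mj+1}$. Therefore
$$
\mathrm{str}\,\Theta^p\equiv u^{mj}\omega\pmod{F^{k+1}},\qquad \omega(0)\equiv w\pmod{F^{k+1}},
$$
where $w$ is the sum of the supertraces of all words with $j$ letters $o$ and $k$ letters $\alpha$. This is a form of pure type $(k,2j+k)$ on $X$.

By (3.1) and Lemma 2.1(ii), we have $w=\beta+d\eta$ with $\beta\in F^{k+1}A_X$. Then $d\eta\in F^k$, so by strictness we may take $\eta\in F^k$. Comparing components of holomorphic degree $k$ shows that $w$ is $\bar\partial$-exact.

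Finally, $o$ and $\alpha$ have even total degree, and the Jacobi identity gives
$$
[\alpha,o]=[D,[\nabla',o]].
$$
Thus their classes commute, and the Dolbeault class of $w$ is $\pm\binom pj\,\tau_{j,k}(o)$. Hence $\tau_{j,k}(o)=0$. ∎

## 4. Proof of Theorems 1 and 2.

We use Kuranishi's construction to make $\Phi(a)$ as small as possible. Choose a graded splitting
$$
L=H\oplus\delta L\oplus W,\qquad H\oplus\delta L=\ker\delta,
$$
and identify $H$ with $\mathrm{Ext}^\bullet(E,E)$. Let $h$ be the inverse of $\delta:W\to\delta L$, extended by zero on $H\oplus W$. Then $\delta h$ is the projection onto $\delta L$.

Let $R$ be a formal base. The algebra homomorphism $L[[s]]\to B_R/F^1$ is bijective modulo $\mathfrak m$, and hence bijective by successive approximation. In terms of this identification,
$$
\Phi(a)=\Phi(0)+\delta a+\delta'a+a^2
$$
for $a\in\mathfrak mL^1[[s]]$, where $\delta'$ is $R$-linear and vanishes modulo $\mathfrak m$. Given $x\in\mathfrak mH^1[[s]]$, consider the equation
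$$
a=x-h\big(\Phi(a)-\delta a\big).
\tag{4.1}
$$
Its right hand side is an $\mathfrak m$-adic contraction in $a$, so there is a unique solution. Write $\Phi=\Phi(a)$ for this solution. Applying $\delta$ to (4.1) gives $\delta h\Phi=0$, that is,
$$
\Phi\in(H^2\oplus W^2)[[s]].
\tag{4.2}
$$

**Lemma 4.1.** *Assume (H), and let $\psi:R\to\mathbb C[[u]]$ be a local homomorphism with $\psi(\Phi)\ne0$. Then the first non-zero coefficient of $\psi(\Phi)$ lies in $N_P(E)\subseteq H^2$.*

*Proof.* The construction of §3 commutes with substitution, so $\psi(\Phi)=\Phi(\psi(a))$. By Proposition 3.1, the coefficient is a cocycle whose class is in $N_P(E)$. By (4.2) it lies in $H^2\oplus W^2$, and the cocycles in this space are the elements of $H^2$. ∎

Now take $R=\Lambda$ and $x=0$, and write $\Phi=\sum_\beta\Phi_\beta t^\beta$.

**Lemma 4.2.** *Assume (H). If $\Phi\neq0$, then one of its coefficients is a non-zero element of $N_P(E)$.*

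*Proof.* Among the exponents of least total degree which occur in $\Phi$, let $\beta$ be the lexicographically smallest. Put $w_i=M^{d+1}+M^{d-i}$. For a large integer $M$, the exponent $\beta$ is the only one occurring in $\Phi$ at which $\sum w_i\beta_i$ is minimal. Apply Lemma 4.1 with $\psi(t_i)=u^{w_i}$. ∎

**Lemma 4.3.** *If $\Phi=0$, then $E$ extends, and every transport of $\mathrm{ch}(E)$ is algebraic.*

*Proof.* Let $X_n$ be the analytic fibre over $\Lambda/\mathfrak m^n$. Since $\Phi=0$, the operator $\mathbb A$ induces a differential on the sheaf
$$
\big(\mathcal A_\Lambda/(F^1+\mathfrak m^n\mathcal A_\Lambda)\big)(E^\bullet).
$$
This differential is $\mathcal O_{X_n}$-linear, because $df\in F^1$ for holomorphic $f$. We obtain a bounded complex of $\mathcal O_{X_n}$-modules, flat over $\Lambda/\mathfrak m^n$, whose reduction modulo $\mathfrak m$ is the Dolbeault complex of $E^\bullet$.

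Filter by powers of $\mathfrak m$. We see that the complex has cohomology only in degree zero, and that this cohomology is a coherent sheaf $E_n$, flat over $\Lambda/\mathfrak m^n$. The $E_n$ are compatible, and $E_1=E$.

By GAGA and Grothendieck's existence theorem, they come from a flat coherent sheaf on $\mathcal X\times_S\operatorname{Spec}\Lambda$. By Artin approximation [Ar], $E$ extends.

On the universal cover of $S$, the locus where the flat section through $\mathrm{ch}(E)$ is algebraic is a countable union of closed analytic subsets, since the components of the relative Chow varieties are proper over $S$. This locus contains a non-empty open set, so it is everything. ∎

Theorem 1 follows at once from Lemmas 4.2 and 4.3.

For Theorem 2(a), we make all the choices equivariantly. Take the $t_i$ to be eigenfunctions of $\Gamma$, and the retraction to be the nearest-point projection for an invariant Riemannian metric. Take an equivariant resolution $E^\bullet$, and average the connection and the splitting of $L$.

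The solution of (4.1) with $x=0$ is unique, and so it is invariant. Thus $\Phi$ is invariant. As every monomial $t^\beta$ is an eigenvector, so is every non-zero $\Phi_\beta$. Lemma 4.2 now forces $\Phi=0$, and Lemma 4.3 applies.

For Theorem 2(b), make the same choices invariant under complex conjugation, with the $t_i$ defined over $\mathbb R$. Then every $\Phi_\beta$ is real, and again Lemma 4.2 forces $\Phi=0$. ∎

## 5. Proof of Theorem 3.

Let $S$ be a point, so that (H) holds for every $P$. Let $R$ be the ring of formal functions on $H^1$, and let $x$ be the tautological element. Then $\Phi(a)=\delta a+a^2$, and (4.1) becomes $a=x-h(a^2)$.

Let $\kappa$ be the component of $\Phi$ in $H^2[[s]]$, and let $I\subset R$ be the ideal generated by its coordinates. The differential graded Lie algebra $L$ governs the deformations of $E$ [FIM], and $\kappa$ is its Kuranishi map. Hence $R/I$ is the base ring of the semiuniversal deformation [GM]. We may assume that $I\ne0$.

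The coordinates of $\kappa$ embed the blowup $Y$ of $I$ in $\operatorname{Spec}R\times\mathbb P(H^2)$, where $\mathbb P$ denotes the space of lines. Let $Y_0$ be the fibre over $\mathfrak m$. We claim that
$$
Y_0\subseteq\mathbb P\big(N(E)\big)
\tag{5.1}
$$
as sets.

Let $y$ be a closed point of $Y_0$. The exceptional divisor is Cartier, so $\widehat{\mathcal O}_{Y,y}$ has a one-dimensional integral quotient in which its equation is non-zero. Normalising this quotient gives $\psi:R\to\mathbb C[[u]]$ with $\psi(\kappa)\ne0$. The point $y$ is the line spanned by the first non-zero coefficient of $\psi(\kappa)$.

By Lemma 4.1, the first non-zero coefficient of $\psi(\Phi)$ lies in $N(E)\subseteq H^2$. It is therefore also the first non-zero coefficient of $\psi(\kappa)$. This proves (5.1).

Now let $\mathfrak p$ be a minimal prime of $I$, of height $c$. The ideal $IR_{\mathfrak p}$ is primary to the maximal ideal, so the fibre of $Y$ over $\mathfrak p$ has dimension $c-1$. Fibre dimension is upper semicontinuous for a proper morphism. Hence
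$$
c-1\le\dim Y_0\le\dim N(E)-1,
$$
and $\dim R/\mathfrak p\ge\dim H^1-\dim N(E)$. ∎

## 6. Special cases.

We first treat the situation in which the top power of an obstruction detects it. This includes sheaves which are $\mathbb P$-objects in the sense of [HT].

**Corollary 6.1.** *Let $X$ be connected of dimension $2n$, with trivial canonical bundle. Let $E$ be a simple sheaf for which $\mathrm{Ext}^2(E,E)$ is spanned by a class $e$ with $e^n\ne0$. Then $E$ extends if and only if $\mathrm{ch}_n(E)$ remains of type $(n,n)$.*

*Proof.* The trace $\mathrm{Ext}^{2n}(E,E)\to H^{2n}(X,\mathcal O_X)$ is Serre dual to the isomorphism $\mathbb C\to\mathrm{Hom}(E,E)$. So $\tau_{n,0}(e)\ne0$, and Theorem 1 applies with $P=\{n\}$. The converse is clear. ∎

On a fourfold, each holomorphic 4-form $\Omega$ gives a quadratic form
$$
Q_\Omega(o)=\int_X\Omega\wedge\mathrm{tr}(o^2),
$$
which vanishes on $N_P(E)$ whenever $2\in P$.

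**Corollary 6.2.** *Let $\dim X=4$, and assume (H) with $2\in P$. Then $E$ extends if, for some $\Omega$, one of the following holds.*

*(i) The space $K_P(E)$ is a line on which $Q_\Omega$ is non-zero.*

*(ii) The data are real, as in Theorem 2(b), and a multiple of $Q_\Omega$ is real and definite on the real points of $K_P(E)$.*

*(iii) An elementary abelian 2-group acts as in Theorem 2(a) and fixes $\Omega$, its characters on $K_P(E)$ are distinct, and $Q_\Omega$ is non-degenerate on $K_P(E)$.*

*Proof.* Case (i) follows from Theorem 1, and (ii) from Theorem 2(b). In case (iii), the product of two distinct characters is non-trivial, so distinct eigenlines are orthogonal. By non-degeneracy no eigenline is isotropic, and Theorem 2(a) applies. ∎

Finally, we check that the hypothesis of Theorem 1 is strictly weaker than semiregularity.

*Example 6.3.* Let $M$ be the Hilbert square of a K3 surface with an anti-symplectic involution. Then $H^1(M,\mathcal O)=0$, and $H^2(M,\mathcal O)$ is spanned by an anti-invariant class $\xi$ with $\xi^2\ne0$. By [Se] there is a smooth complete intersection threefold $Z$ on which the symmetric group $\mathfrak S_3$ acts freely. Let $\mathfrak S_3$ act on $M$ through the sign, and put
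$$
X=(M\times Z)/\mathfrak S_3.
$$

Let $E$ be the flat bundle on $X$ given by the irreducible representation $\rho$ of dimension 2. The sign representation occurs once in $\mathrm{End}\,\rho$. It is spanned by $J=\rho(c)-\rho(c^{-1})$, where $c$ is a 3-cycle. We have $\mathrm{tr}\,J=0$ and $J^2=-3$. Since $H^1(Z,\mathcal O)=H^2(Z,\mathcal O)=0$,
$$
\mathrm{Ext}^1(E,E)=0,\qquad \mathrm{Ext}^2(E,E)=\mathbb C\cdot(\xi\otimes J).
$$
The Atiyah class is zero, so every $\tau_{1,k}$ vanishes. On the other hand, $\tau_{2,0}(\xi\otimes J)=-6\,\xi^2\ne0$.

For the exterior product $E^{\boxtimes r}$ on $X^r$, the Künneth formula gives $K(E^{\boxtimes r})=\mathbb C^r$, with
$$
\tau_{2,0}(z_1,\dots,z_r)=-3\cdot2^{r}\sum_{i=1}^r z_i^2\,\xi_i^2.
$$
The classes $\xi_i^2$ are independent, so $N(E^{\boxtimes r})=0$. These bundles are flat, and so they extend for an elementary reason. The example serves only to separate the two hypotheses.
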